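\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ann}{\operatorname{ann}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[Homology and intersection rings of linkage spaces]{Homology and intersection rings of linkage spaces in all dimensions}
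\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral homology of the moduli space $\M_d(\ell)$ of closed linkages in $\R^d$, for every $d\geq 4$ and every generic length vector $\ell\in\R^n$. We also determine its intersection homology for a sequence of perversities running from the zero perversity through the middle ones to the top perversity, with all products over any field. The answer is expressed through the cohomology rings of the planar and spatial linkage spaces.

All torsion has order two, all cup products in positive degrees vanish, and $\M_d(\ell)$ is rationally a wedge of spheres. In contrast, the mod 2 intersection ring recovers the chamber of $\ell$ whenever $n\geq 2d$. For $d+2\leq n\leq 2d-2$ neither this ring nor the homotopy type does so.
\end{abstract}
\maketitle

\section{Introduction}

The shapes of a closed linkage in $\R^d$ with link lengths $\ell=(\ell_1,\ldots,\ell_n)\in\R^n_{>0}$ form the space
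\[
\M_d(\ell)=\Big\{(x_1,\ldots,x_n)\in (S^{d-1})^n\ \Big|\ \sum_{i=1}^n\ell_ix_i=0\Big\}\Big/\SO(d).
\]
The length vector $\ell$ is \emph{generic} if it admits no collinear configuration. The components of the set of generic vectors are called \emph{chambers}, and the topology of $\M_d(\ell)$ is constant on each of them.

For $d=2,3$ these spaces are manifolds whose algebraic topology is well understood. Farber and Sch\"utz \cite{FS} calculated the homology of $\M_2(\ell)$. Klyachko \cite{Kl} found the Betti numbers of $\M_3(\ell)$, and Hausmann and Knutson \cite{HK} its cohomology ring. Walker's conjecture that the cohomology ring determines the chamber up to permutation holds in both cases, except for $d=3$, $n=4$; see \cite{FHS1,S0}.

For $d\geq4$ the spaces are singular, and the calculations have remained partial. The integral homology is known for $\ell=(1,\ldots,1,n-2)$, which gives the shape spaces of \cite{KBCL}. Sch\"utz \cite{S1} studied the rational homology for odd $d$, with a closed formula for $d=5$, and obtained Euler characteristics for even $d$. In \cite{S2} he introduced a ring built from intersection homology. For even $d$, and under a condition on $\ell$ called $d$-regularity, he calculated a subring of it over $\Q$ and used it to recover the chamber. For odd $d$ he found enough of the relations to reach the same conclusion \cite{S3}.

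In this paper we calculate these invariants for all $d\geq4$ and all generic $\ell$, in all degrees. We assume $n\geq d+1$, as otherwise a non-empty $\M_d(\ell)$ is a disc, and we put
\[
m=d-1,\qquad \nu=n-d-1,\qquad \gamma=\tbinom d2-1,\qquad D=\dim\M_d(\ell)=m\nu+\gamma .
\]
For $0\leq s\leq\nu$ let $\p_s$ be the perversity of \cite{S2}. It takes the value $cs$ on the stratum of linkages which span a subspace of codimension $c\geq2$. Set
\[
\I_s^i=I^{\p_s}H_{D-i}(\M_d(\ell);\F),\qquad \I(\ell;\F)=\bigoplus_{s=0}^{\nu}\bigoplus_i\I_s^i .
\]
We call $s$ the \emph{weight} and $i$ the \emph{degree}. The intersection product makes $\I(\ell;\F)$ a bigraded ring, in which products of weight greater than $\nu$ are zero by definition. We call it the \emph{total intersection ring}. The intersection ring of \cite{S2} is the subring with $i=ms$. The weight $0$ part is the cohomology ring. We will see that weight $\nu$ gives ordinary homology, and that the weights $\lfloor\nu/2\rfloor$ and $\lceil\nu/2\rceil$ give the two middle perversities.

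For a field $\F$ define a bigraded algebra $B=\bigoplus B_s^i$ by
\[
B=\begin{cases}
H^*(\M_3(\ell);\F)[u,w_2,\ldots,w_{d-2}]&\operatorname{char}\F=2,\\[2pt]
H^*(\M_3(\ell);\F)[u,q_1,\ldots,q_{(d-3)/2}]&\operatorname{char}\F\neq2,\ d\text{ odd},\\[2pt]
\big(H^*(\M_2(\ell);\F)[u,q_1,\ldots,q_{(d-4)/2},\varepsilon]\big)^\sigma&\operatorname{char}\F\neq2,\ d\text{ even}.
\end{cases}
\]
Here $H^{2j}(\M_3(\ell))$ and $H^j(\M_2(\ell))$ are placed in bidegree $(s,i)=(j,jm)$. The variables $u,w_i,q_i,\varepsilon$ have bidegrees $(1,0)$, $(1,i)$, $(2,4i)$, $(1,d-2)$. The involution $\sigma$ fixes $u$ and the $q_i$, sends $\varepsilon$ to $-\varepsilon$, and acts on $H^j(\M_2(\ell))$ by $(-1)^j\tau^*$, where $\tau$ is the reflection of planar linkages.

\begin{theorem}\label{main}
Let $d\geq4$, $n\geq d+1$, and let $\ell\in\R^n$ be generic with $\M_d(\ell)\neq\emptyset$. For every field $\F$,
\[
\I_s^i\ \cong\ B_s^i\oplus\big(B_{\nu-s}^{D-i}\big)^* .
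\]
The first summands form a subring of $\I(\ell;\F)$ isomorphic to $B/B_{>\nu}$. The second summands form an ideal of square zero, which is the dual of this subring as a module over it.
\end{theorem}

In particular, for odd $d$ the part with $i=ms$ is the Hausmann--Knutson ring truncated above weight $\nu$. This is the independence of $d$ suggested at the end of \cite{S2}. Modulo 2 it holds for even $d$ as well.

To give the groups explicitly, permute the entries so that $\ell$ is \emph{ordered}, that is, $\ell_1\leq\cdots\leq\ell_n$. A subset of $\{1,\ldots,n\}$ is \emph{short} if its links make up less than half of the total length. Let
\begin{gather*}
\Delta=\Delta(\ell)=\{J\subset\{1,\ldots,n-1\}\mid J\cup\{n\}\text{ is short}\},\\
h(z)=\sum_{J\in\Delta}\frac{z^{|J|}-z^{n-2-|J|}}{1-z}.
\end{gather*}
In the same three cases as above, define polynomials $\beta_s(t)$ by
\[
(1-t^mz)\sum_{s\geq0}\beta_s(t)z^s=\begin{cases}
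h(z)\prod_{i=1}^{d-3}(1-t^iz)^{-1},\\[3pt]
h(z)\prod_{i=1}^{(d-3)/2}(1-t^{4i}z^2)^{-1},\\[3pt]
\sum_{J\in\Delta}(z^{|J|}+tz^{n-2-|J|})\prod_{i=1}^{(d-2)/2}(1-t^{4i-2}z^2)^{-1}.
\end{cases}
\]

\begin{theorem}\label{homology}
Let $d$, $n$ and $\ell$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The Poincar\'e polynomial of $H_*(\M_d(\ell);\F)$ is $1+t^\gamma\beta_\nu(t)$. That of $I^{\p_s}H_*(\M_d(\ell);\F)$ is
\[
P_s^{\F}(t)=t^{m(\nu-s)}\big(t^\gamma\beta_s(t)+\beta_{\nu-s}(t^{-1})\big).
\]
\item We have $I^{\p_s}H_i(\M_d(\ell);\Z)\cong\Z^{b_i}\oplus(\Z/2)^{c_i}$, where $\sum b_it^i=P_s^{\Q}(t)$ and $(1+t)\sum c_it^i=P_s^{\Z/2}(t)-P_s^{\Q}(t)$. For $s=\nu$ this is $H_i(\M_d(\ell);\Z)$.
\item Cup products of classes of positive degree vanish, over $\Z$ and over every field. The space $\M_d(\ell)$ has the rational homotopy type of a wedge of spheres.
\end{enumerate}
\end{theorem}

So for $d\geq4$ the cohomology ring and the rational homotopy type see only how many sets of each size $\Delta$ contains. The total intersection ring, however, satisfies the analogue of Walker's conjecture once $n$ is large enough, with no regularity condition.

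\begin{theorem}\label{walker}
Let $d\geq4$.
\begin{enumerate}
\item Let $n\geq2d$ and let $\ell,\ell'\in\R^n$ be generic. If $\I(\ell;\Z/2)\cong\I(\ell';\Z/2)$ as bigraded rings, then a permutation of $\ell$ lies in the chamber of $\ell'$.
\item Let $d+2\leq n\leq2d-2$. There are generic $\ell,\ell'\in\R^n$, whose chambers are not related by a permutation, such that $\M_d(\ell)$ and $\M_d(\ell')$ are homotopy equivalent and have isomorphic total intersection rings over every field.
\end{enumerate}
\end{theorem}

We do not decide the remaining value $n=2d-1$.

The proof of Theorem \ref{main} rests on a gap: $\I_s^i=0$ for $ms<i<ms+\gamma$. We write $\M_d(\ell)$ as the orbit space of an $\SO(m)$-manifold, and show that below the gap intersection homology embeds into equivariant cohomology. The image is described by counting the factors in a product of characteristic classes. The same gap in the links of the strata makes $\p_s$ and $\p_{\nu-s}$ Poincar\'e dual, although they are not complementary. This determines the part above the gap and all products.

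A map from the middle intersection cohomology of a quotient to equivariant cohomology was used by Kiem \cite{Ki} for quotients in geometric invariant theory, see also \cite{KW}, and Lemma \ref{extend} adapts that idea. The Morse function in Section \ref{sec_arm} is due to Hausmann \cite{Ha}, and the submanifolds $Z_K$ used there appear in \cite{FHS2}.

\section{Linkage spaces as orbit spaces}\label{sec_orbit}

From now on $\ell$ is generic and ordered. Then $\Delta$ determines the chamber. Unless stated otherwise $\M_d(\ell)\neq\emptyset$, which means $\emptyset\in\Delta$. Put $N=n-2=m+\nu$. Disjoint sets $J,K\in\Delta$ satisfy $|J|+|K|<N$. Indeed, otherwise the complement of $J\cup\{n\}$ would lie in some $K\cup\{i\}$, which is short because $\ell_i\leq\ell_n$.

We use two results on the low-dimensional cases. By \cite[Thm.~1]{FS}, the group $H_*(\M_2(\ell);\Z)$ is free of total rank $2|\Delta|$. By \cite[Cor.~4.3, Thm.~6.4]{HK}, the ring $H^*(\M_3(\ell);\Z)$ is torsion free with Poincar\'e polynomial $h(t^2)$. It is generated by classes $a,X_1,\ldots,X_{n-1}$ of degree 2. With $X_J=\prod_{i\in J}X_i$, the defining relations are
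\begin{gather}
X_i^2=aX_i,\qquad X_J=0\quad(J\notin\Delta),\label{rel1}\\
y_K:=\sum_{J\in\Delta,\ J\cap K=\emptyset}(-1)^{|J|}a^{N-|J|-|K|}X_J=0\quad(K\in\Delta).\label{rel2}
\end{gather}
In the notation of \cite{HK}, $a=R$ and $X_i=-V_i$. Write $A_j=H^{2j}(\M_3(\ell);\F)$ and $A=\bigoplus A_j$. Every $y_K$ is divisible by $a$. Together with Poincar\'e duality this shows:
\begin{equation}\label{face}
A/aA\text{ has the basis }(X_J)_{J\in\Delta},\qquad \ann(a)_j\cong\big((A/aA)_{n-3-j}\big)^* .
\end{equation}

Let $G=\SO(m)$, let $\rho=\R^m$ be its standard representation, and write $\R^d=\R e_1\oplus\rho$. Then $\M_d(\ell)=\C/G$ for the chain space
\[
\C=\Big\{x\in(S^m)^{n-1}\ \Big|\ \sum_{i<n}\ell_ix_i=-\ell_ne_1\Big\}.
\]
This is a regular level set, hence a closed orientable manifold. Its equivariant diffeomorphism type depends only on the chamber \cite{Ha2}. In the rest of this section and in the next one, $m\geq1$ and $\nu\geq0$ may be arbitrary. We write $\gamma_c=\binom{c+1}2-1$, so that $\gamma=\gamma_m$.

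\begin{definition}
A smooth $G$-manifold $W$ is \emph{multiaxial of excess $\nu$} (compare \cite{Da}) if every non-trivial stabilizer is conjugate to a standard $\SO(c)$ with $2\leq c\leq m$, and its slice representation is the sum of $\nu+c$ copies of $\R^c$ and a trivial representation.
\end{definition}

The tangent space of $G/\SO(c)$ consists of $m-c$ copies of $\R^c$ and a trivial summand. Hence $\rho^k$ and $(S^m)^k$ are multiaxial of excess $k-m$ for $k\geq m$. The normal bundle of $\C$ in $(S^m)^{n-1}$ is trivial with fibre $\R\oplus\rho$, so $\C$ has excess $n-2-m=\nu$.

Let $W$ be multiaxial of excess $\nu$. Denote by $\Sigma_c\subset W/G$ the set of orbits with stabilizer conjugate to $\SO(c)$, so that $\Sigma_1$ consists of the free orbits. By the slice theorem, $W/G$ looks near $\Sigma_c$, $c\geq2$, like the product of a Euclidean space with the cone $(\R^c)^{\nu+c}/\SO(c)$. Thus $W/G$ is a normal pseudomanifold, $\Sigma_c$ has codimension $c\nu+\gamma_c+1$, and the top perversity is
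\[
\mathbf{t}(c)=c\nu+\gamma_c-1 .
\]
For $W=\C$ this is the stratification of \cite{S2}. It is orientable because $\C$ is orientable and $G$ is connected.

Let $\K$ be a field or $\Z$, and let $j_c$ be the inclusion of $\Sigma_1\cup\cdots\cup\Sigma_{c-1}$ into $\Sigma_1\cup\cdots\cup\Sigma_c$. The Deligne sheaf of a perversity $\p$ is
\[
\PP_{\p}=\tau_{\leq\p(m)}Rj_{m*}\cdots\tau_{\leq\p(2)}Rj_{2*}\K .
\]
We abbreviate $\PP_{\p_s}$ to $\PP_s$. For $0\leq s\leq\nu$ and an open invariant subset $O\subset W$ put
\[
H_s^i(W,O)=\mathbb{H}^i(W/G,O/G;\PP_s).
\]
By \cite{GM} we have $\I_s^i=H_s^i(\C)$. Equivariant cohomology $H_G^*(W,O)$ is obtained in the same way from $R\pi_*\K$, where $\pi\colon EG\times_GW\to W/G$ is the projection. Both $\PP_s$ and $R\pi_*\K$ restrict to $\K$ on $\Sigma_1$.

\begin{lemma}\label{extend}
Let $0\leq s\leq\nu$ and let $\mathcal{Q}$ be $\PP_s$ or $R\pi_*\K$. Let $\mathcal{K}$ be a bounded complex on $W/G$ whose cohomology sheaves vanish on $\Sigma_c$ in degrees greater than $cs$, for all $c\geq2$. Then every morphism $\mathcal{K}|\Sigma_1\to\K$ in the derived category extends uniquely to a morphism $\mathcal{K}\to\mathcal{Q}$.
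\end{lemma}

\begin{proof}
Let $i_c$ be the inclusion of $\Sigma_c$. The complex $i_c^!\mathcal{Q}$ is concentrated in degrees at least $cs+2$. For $\PP_s$ this holds by construction. For $R\pi_*\K$ it follows from the Thom isomorphism, since the preimage of $\Sigma_c$ in $W$ is a submanifold of codimension $c(\nu+c)$. Hence $\operatorname{Hom}(i_c^*\mathcal{K},i_c^!\mathcal{Q}[r])=0$ for $r\leq1$. The triangle $i_{c*}i_c^!\mathcal{Q}\to\mathcal{Q}\to Rj_{c*}j_c^*\mathcal{Q}$ now shows that a morphism extends uniquely over each successive stratum.
\end{proof}

In weights at most $\nu$, the lemma provides the following structure. All compatibilities follow from uniqueness.
\begin{itemize}
\item There are products $\PP_s\otimes^L\PP_{s'}\to\PP_{s+s'}$. These are the intersection products of \cite[\S5.2]{GM}.
\item There are multiplicative maps $\phi\colon H_s^*(W,O)\to H_G^*(W,O)$, which commute with the long exact sequences.
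\item If $\nu\geq1$, there is a class $u\in H_1^0(W)$ with $\phi(u)=1$.
\item An \emph{isovariant} map, that is, an equivariant map preserving stabilizers, induces maps on $H_s^*$ compatible with products and with $\phi$. For this, apply the lemma to the pull-back of $\PP_s$. The two manifolds may have different excess, both at least $s$. Likewise, if the action extends to $\OO(m)$, then $\OO(m)$ acts on $H_s^*$ compatibly with $\phi$.
\end{itemize}
The Deligne sheaf of $W\times\R$ is pulled back from that of $W$, so isovariantly homotopic maps induce the same homomorphism.

\section{Intersection homology of a handle}\label{sec_handle}

Coefficients are now in a field $\F$. Let $R=H^*(BG)$ and let $a\in R$ be the Euler class of $\rho$. For $m=1$ we have $R=\F$. For $m\geq2$,
\[
R=\begin{cases}
\F[w_2,\ldots,w_m],\quad a=w_m,&\operatorname{char}\F=2,\\
\F[q_1,\ldots,q_{m/2-1},a],&\operatorname{char}\F\neq2,\ m\text{ even},\\
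\F[q_1,\ldots,q_{(m-1)/2}],\quad a=0,&\operatorname{char}\F\neq2,\ m\text{ odd},
\end{cases}
\]
with Stiefel--Whitney classes $w_i$ and Pontryagin classes $q_i$. Give the $w_i$ and $a$ weight 1, and the $q_i$ weight 2. Let $F_rR$ be the span of the monomials of weight at most $r$. It lies in degrees at most $mr$, and is zero for $r<0$.

A prime will denote the corresponding object for $G'=\SO(m-1)$. Consider the Gysin sequence $R\xrightarrow{a}R\to R'\to R$ of the sphere bundle $BG'\to BG$. If $a\neq0$, then $R'=R/aR$ and $F_rR'=F_rR/aF_{r-1}R$. If $a=0$, let $\varepsilon$ be the Euler class in $R'$. Then
\begin{equation}\label{gysin}
R'=R\oplus\varepsilon R,\qquad\varepsilon^2=q_{(m-1)/2},\qquad F_rR'=F_rR\oplus\varepsilon F_{r-1}R,
\end{equation}
and integration along the fibre sends $x+\varepsilon y$ to $\pm2y$.

Let $k=m+\nu$ and $W=\rho^k$. For $0\leq j\leq k$ let $W_j$ be the set of those $(v_1,\ldots,v_k)\in W$ for which one of $v_1,\ldots,v_j$ is non-zero. Then $H_G^*(W,W_j)=U_jR$, where $U_j$ is the Thom class, of degree $jm$.

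\begin{proposition}\label{local}
Let $0\leq s\leq\nu$.
\begin{enumerate}
\item If $j<s+m$, then $\phi$ maps $H_s^*(W,W_j)$ isomorphically onto $U_jF_{s-j}R$.
\item If $j\geq s+m$, then $H_s^i(W,W_j)=0$ for $i\leq ms+\gamma_m$.
\item We have $H_s^i(W-\{0\})=0$ for $ms<i<ms+\gamma_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ we have $H_s^*(W,W_j)=H^*(\R^j,\R^j-\{0\})$ and $\gamma_1=0$, so the statements hold.

Let $m\geq2$ and $j<k$. The set $W_{j+1}-W_j$ lies in the open set
\[
\{v_{j+1}\neq0\}=G\times_{G'}(\R_{>0}\times\R^{k-1}\times W'),\qquad W'=(\R^{m-1})^{k-1}.
\]
It is cut out there by the first $j$ coordinates of $\R^{k-1}$ and the first $j$ vectors of $W'$. The $G'$-manifold $W'$ again has excess $\nu$. Excision gives
\[
E_j:=H_s^*(W_{j+1},W_j)\cong H_s^{*-j}(W',W_j'),
\]
compatibly with $\phi$. The induction hypothesis says the following.
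\begin{itemize}
\item For $j\leq s$, the map $\phi$ identifies $E_j$ with $U_jF_{s-j}R'$, which lies in degrees at most $ms$.
\item For $s<j<s+m-1$ we have $E_j=0$.
\item For $j\geq s+m-1$, all degrees in $E_j$ are at least $j+(m-1)s+\gamma_{m-1}+1\geq ms+\gamma_m$.
\end{itemize}
So $H_s^*(W_{s+1})$ lies in degrees at most $ms$, and $H_s^*(W_k,W_{s+1})$ lies in degrees at least $ms+\gamma_m\geq ms+2$. As $W_k=W-\{0\}$, this proves (3). It also shows that $H_s^i(W_k)\cong H_s^i(W_{s+1})$ for $i\leq ms$. Since $W/G$ is a cone, $H_s^*(W)$ is the part of $H_s^*(W_k)$ in degrees at most $ms$. Therefore
\begin{equation}\label{start}
H_s^*(W,W_{s+1})=0 .
\end{equation}
For $j>s$ we get $H_s^i(W,W_j)\cong H_s^{i-1}(W_j,W_{s+1})$. The list above now gives (2), and (1) for $j>s$.

For $j\leq s$ we use descending induction on $j$, starting from (\ref{start}). The map $\phi$ sends the sequence of the triple $(W,W_{j+1},W_j)$ to the Gysin sequence
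\[
U_{j+1}R\longrightarrow U_jR\longrightarrow U_jR'\longrightarrow U_{j+1}R .
\]

Suppose that $a=0$. Then $\phi H_s^*(W,W_j)$ lies in $U_j(R\cap F_{s-j}R')=U_jF_{s-j}R$. By (\ref{gysin}), the terms $U_{j+1}F_{s-j-1}R$, $U_jF_{s-j}R$ and $U_jF_{s-j}R'$ form an exact subsequence. The five lemma gives (1).

Suppose that $a\neq0$. The connecting map of the Gysin sequence is zero. As $\phi$ is injective on $H_s^*(W,W_{j+1})$, the connecting map of the triple is zero too. Inductively, $\phi$ is injective on $H_s^*(W,W_j)$, this group maps onto $E_j$, and its dimension is $\sum_{r\leq s-j}\dim F_rR'=\dim F_{s-j}R$. It remains to show that its image contains $U_jF_{s-j}R$.

For $s=j$ the group is one-dimensional and lies in degree $jm$, so $U_j\in\phi H_j^*(W,W_j)$. Using products and the class $u$, it now suffices to show that every polynomial generator $g$ of $R$ of weight $r\leq\nu$ lies in $\phi H_r^*(W)$. For $g=a$ this holds because $a$ is the image of $U_1$. For any other $g$, surjectivity onto $E_0$ gives a homogeneous element $g+ay$ in $\phi H_r^*(W)$. If $g=w_i$ with $i<m$, then $y=0$ for degree reasons. If $g=q_i$, then $y$ has degree less than $m$, so it is a polynomial in the Pontryagin classes. A reflection in $\OO(m)$ then sends $g+ay$ to $g-ay$, and the average of these two elements is $g$.
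\end{proof}

\begin{corollary}\label{band}
For a multiaxial manifold of excess $\nu$ and $0\leq s\leq\nu$, the sheaf $\PP_s$ over $\F$ is the derived tensor product of the integral $\PP_s$ with $\F$. If a perversity $\p$ satisfies
\[
cs\leq\p(c)<cs+\gamma_c\qquad(2\leq c\leq m),
\]
then $\PP_s\cong\PP_{\p}$, over $\F$ and over $\Z$.
\end{corollary}

\begin{proof}
Assume both statements over $\Sigma_1\cup\cdots\cup\Sigma_{c-1}$. At a point of $\Sigma_c$, the stalk cohomology of $Rj_{c*}j_c^*\PP_s$ is $H_s^*((\R^c)^{\nu+c}-\{0\})$, formed for the group $\SO(c)$. Over every field it vanishes in the degrees $cs<i<cs+\gamma_c$, by Proposition \ref{local}(3). The integral groups are finitely generated and satisfy the universal coefficient theorem by assumption, so they vanish in these degrees as well. Hence truncation at $cs$ and at $\p(c)$ give the same result. The vanishing in degree $cs+1$ shows that this truncation commutes with the change of coefficients.
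\end{proof}

The top perversity satisfies the hypothesis with $s=\nu$, so $\I_\nu$ is ordinary homology. Since $c\leq\gamma_c$, the middle perversities $\lfloor\mathbf{t}/2\rfloor$ and $\lceil\mathbf{t}/2\rceil$ satisfy it with $s=\lfloor\nu/2\rfloor$ and $s=\lceil\nu/2\rceil$. Finally $\PP_{\mathbf{t}-\p_s}\cong\PP_{\nu-s}$. So the Poincar\'e duality of \cite{GM} takes the following form.

\begin{corollary}\label{duality}
The pairing $\I_s^i\times\I_{\nu-s}^{D-i}\to\I_\nu^D=H_0(\M_d(\ell);\F)\to\F$ is perfect.\qed
\end{corollary}

\section{A Morse function for the robot arm}\label{sec_arm}

We return to $m=d-1$ and $\nu=n-d-1$. Write $x_i=(\xi_i,v_i)\in\R\oplus\rho$ for the coordinates of $x\in(S^m)^{n-1}$, and put
\[
f(x)=\sum_{i<n}\ell_i\xi_i,\qquad V=\Big\{x\in(S^m)^{n-1}\ \Big|\ \sum_{i<n}\ell_iv_i=0,\ f(x)<-\ell_n\Big\}.
\]
Rotating the whole arm shows that the equation $\sum\ell_iv_i=0$ is regular along $V$. Hence $V$ is multiaxial of excess $\nu$.

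By \cite[Thm.~3.2]{Ha}, see also \cite{FHS2}, $V$ is the interior of a compact manifold with boundary $\C$, on which $f$ is a Morse function. There is one critical point $z_J$ for each $J\in\Delta$. It has $x_i=e_1$ for $i\in J$ and $x_i=-e_1$ otherwise, and its index is $m|J|$. The tangent space at $z_J$ is $\{\sum\ell_iv_i=0\}\cong\rho^N$. So the negative and positive spaces of the Hessian are isomorphic to $\rho^{|J|}$ and $\rho^{N-|J|}$. Moving $\ell$ in its chamber, we may assume that the critical values are distinct. Let $E\subset V$ be the open collar where $f$ is close to $-\ell_n$. Then $H_s^*(E)=H_s^*(\C)$.

Let $b<b'$ be regular values with only $z_J$ between these levels. Let $S$ be the ascending disc of $z_J$ in $\{f<b'\}$ for an invariant gradient-like field, see \cite{Wa}. The flow makes $\{f<b\}\subset\{f<b'\}-S$ an isovariant homotopy equivalence. Excision to a tubular neighbourhood of $S$, and the same argument for $-f$, give
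\begin{equation}\label{handles}
\begin{aligned}
H_s^*(\{f<b'\},\{f<b\})&\cong H_s^*(W,W_{|J|}),\\
H_s^*(\{f>b\},\{f>b'\})&\cong H_s^*(W,W_{N-|J|}),
\end{aligned}
\end{equation}
where $W=\rho^N$. The same holds for $H_G^*$, compatibly with $\phi$.

Next we construct classes on $V$. The map $v=(v_1,\ldots,v_{n-1})\colon V\to\rho^{n-1}$ is isovariant. Any $j$ independent linear forms on $\R^{n-1}$ define a map $\lambda\colon\rho^{n-1}\to\rho^j$. If $Z$ is an invariant, open and closed subset of the zero set of $\lambda\circ v$, then the pull-back of the Thom class of $\rho^j$ has a component
\[
[Z]\in H_G^{jm}(V,V-Z).
\]
For $j\leq\nu$ this class lies in $\phi H_j^*(V,V-Z)$, by Proposition \ref{local}(1) applied to $\rho^{n-1}$. Its restriction to a fixed point $z$ is $a^j$ if $z\in Z$, and zero otherwise.

The zero set of $v_i$ has the two parts $\{x_i=\pm e_1\}$. Let $X_i\in H_G^m(V)$ be the class of $\{x_i=e_1\}$. The class of the other part is $a-X_i$, so $X_i(a-X_i)=0$. For $J\notin\Delta$ no point of $V$ has $x_i=e_1$ for all $i\in J$. Thus the $X_i$ satisfy the relations (\ref{rel1}).

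For $K\in\Delta$ let $Z_K\subset V$ be the set where all $x_i$ with $i\notin K$ have a common value $y$. Taking the scalar product of $\sum\ell_ix_i=f(x)e_1$ with $y$ gives
\[
f(x)\langle e_1,y\rangle\ \geq\ \sum_{i\notin K,\,i<n}\ell_i-\sum_{i\in K}\ell_i\ =\ -f(z_K)\ >\ 0 .
\]
Hence $\langle e_1,y\rangle<0$, and $f\leq f(z_K)$ on $Z_K$. So $Z_K$ is compact, and it is open in the common zero set of the $N-|K|$ differences $v_i-v_{i_0}$, where $i_0\notin K$ is fixed and $i\notin K\cup\{i_0\}$. Let $Y_K\in H_G^*(V,E)$ be the image of $[Z_K]$.

We write $L_s$ for the part of $H_s^*$ in degrees at most $ms$.

\begin{proposition}\label{bases}
The $X_J$, $J\in\Delta$, form an $R$-basis of $H_G^*(V)$, and the $Y_K$, $K\in\Delta$, form an $R$-basis of $H_G^*(V,E)$. This also holds for $d=2$.

For $0\leq s\leq\nu$, the groups $H_s^i(V)$ and $H_s^i(V,E)$ vanish if $ms<i\leq ms+\gamma$, and $\phi$ induces isomorphisms
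\[
L_s(V)\cong\bigoplus_{J\in\Delta}X_JF_{s-|J|}R,\qquad L_s(V,E)\cong\bigoplus_{K\in\Delta}Y_KF_{s-N+|K|}R .
\]
\end{proposition}

\begin{proof}
The class $X_J$ is supported on $\{x_i=e_1\text{ for }i\in J\}$. On this set $f\geq f(z_J)$, and near $z_J$ it is a submanifold cut out regularly by the $v_i$, $i\in J$. So the descending disc of $z_J$ meets it only in $z_J$. The intersection is transverse, because the dimensions are complementary and the Hessian is negative definite on one tangent space and non-negative on the other. Thus $X_J$ defines a generator of the free $R$-module $H_G^*(\{f<b'\},\{f<b\})$. By induction over the critical points, the equivariant cohomology of each sublevel set has the $X_J$ with $z_J$ in that set as a basis, and all connecting maps are zero.

The same argument applies to $Y_K$, the ascending disc of $z_K$ and the pairs $(\{f>b\},E)$, since $f\leq f(z_K)$ on $Z_K$.

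The vanishing statement follows from (\ref{handles}) and Proposition \ref{local}, and it holds at each stage of the two filtrations. Hence the long exact sequences restrict to exact sequences of the groups $L_s$. On $L_s(W,W_j)$ the map $\phi$ is injective with image $U_jF_{s-j}R$, for every $j$. So the connecting maps vanish on $L_s$ too. By induction, $\phi$ is injective on $L_s(V)$ and $L_s(V,E)$, and these groups have the dimensions claimed.

Finally, pulling back along $v$ shows that $F_rR\subset\phi H_r^*(V)$ for $r\leq\nu$. The classes $X_J$ and $Y_K$ come from weights $|J|$ and $N-|K|$, whenever these numbers are at most $\nu$. Taking products, the images of $\phi$ contain the stated sums, so they are equal to them.
\end{proof}

The sequence of the pair $(V,E)$ now gives the gap
\begin{equation}\label{gap}
\I_s^i=0\qquad\text{for }ms<i<ms+\gamma,
\end{equation}
and an exact sequence
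\begin{equation}\label{low}
\cdots\longrightarrow L_s(V,E)\longrightarrow L_s(V)\longrightarrow L_s(\C)\stackrel{\delta}{\longrightarrow}L_s(V,E)\longrightarrow\cdots .
\end{equation}

\section{Calculation of the total intersection ring}

Let $L=\bigoplus_{s\leq\nu}L_s(\C)$, which is a subring of $\I(\ell;\F)$. Note that $\tilde R=\bigoplus_rF_rR$ is a polynomial ring, graded by weight. Its variables are $u=1\in F_1R$ and the generators of $R$, each placed in its own weight.

\begin{proposition}\label{lowring}
There is an isomorphism of bigraded rings $L\cong B/B_{>\nu}$.
\end{proposition}

\begin{proof}
First let $\operatorname{char}\F=2$ or let $d$ be odd, so that $a\neq0$. For $S\in\Delta$, the restriction of $X_J$ to $z_S$ is $a^{|J|}$ if $J\subset S$, and zero otherwise. The restriction of $Y_K$ is $a^{N-|K|}$ if $S\subset K$, and zero otherwise. Both matrices are triangular with non-zero diagonal, and $R$ is a domain. So restriction to the fixed points is injective on $H_G^*(V)$, and $H_G^*(V,E)\to H_G^*(V)$ is injective. The polynomial $y_K$ of (\ref{rel2}) restricts at $z_S$ to
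\[
a^{N-|K|}\sum_{J\subset S-K}(-1)^{|J|},
\]
which agrees with the restriction of $Y_K$. Hence $Y_K$ maps to $y_K$.

By Proposition \ref{bases}, the ring $\bigoplus_sL_s(V)$ agrees in weights at most $\nu$ with the quotient of $\tilde R[X_1,\ldots,X_{n-1}]$ by (\ref{rel1}). By (\ref{low}) it maps onto $L$, and the kernel is spanned over $\tilde R$ by the $y_K$. So $L$ is obtained by imposing (\ref{rel1}) and (\ref{rel2}), and truncating. These relations involve only $a$ and the $X_i$, and they define $H^*(\M_3(\ell);\F)$. The remaining variables of $\tilde R$ are those in the definition of $B$.

Now let $\operatorname{char}\F\neq2$ and let $d$ be even. The fixed set of $G'$ in $(V,E)$ is the corresponding pair $(\hat V,\hat E)$ for $d=2$, and its fixed set in $\C$ is $\M_2(\ell)$. Let
\[
\psi\colon H_G^*(\,\cdot\,)\longrightarrow H^*\big((\,\cdot\,)^{G'}\big)\otimes R'
\]
be restriction. The Thom class of $\rho$ restricts to $\pm\varepsilon$ times the Thom class of $\R$. Therefore
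\[
\psi(X_J)=\pm\hat X_J\varepsilon^{|J|},\qquad\psi(Y_K)=\pm\hat Y_K\varepsilon^{N-|K|},
\]
where $\hat X_J$ and $\hat Y_K$ are the bases of Proposition \ref{bases} for $d=2$. In particular $\psi$ is injective for $V$ and for $(V,E)$. As $H^*(\M_2(\ell))$ has dimension $2|\Delta|$, the map $H^*(\hat V,\hat E)\to H^*(\hat V)$ is zero. It follows that (\ref{low}) reduces to
\[
0\longrightarrow L_s(V)\longrightarrow L_s(\C)\stackrel{\delta}{\longrightarrow}L_s(V,E)\longrightarrow0,
\]
and that $\psi\phi$ is injective on $L_s(\C)$.

The element $\iota=-1\in\OO(m)$ commutes with $G$ and restricts to the reflection $\tau$ on $\M_2(\ell)$. On all the groups above consider the involution $(-1)^i\iota^*$, where $i$ is the degree. It commutes with $\psi\phi$ and anticommutes with $\delta$. It fixes the classes $X_J,Y_K,\hat X_J,\hat Y_K$, and it fixes $R$ and $R'$, which lie in even degrees. Hence its $(+1)$-eigenspace in $L_s(\C)$ is $L_s(V)$, and $\delta$ maps its $(-1)$-eigenspace isomorphically to $L_s(V,E)$.

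On $H^*(\M_2(\ell))$ this involution is $\sigma$. By the same reasoning its $(+1)$-eigenspace has the basis $\hat X_J$, and its $(-1)$-eigenspace has a basis $\eta_K$ with $\delta\eta_K=\hat Y_K$, where $\eta_K$ has degree $N-|K|-1$. We conclude that
\[
\psi\phi L_s(\C)=\bigoplus_{J\in\Delta}\hat X_J\varepsilon^{|J|}F_{s-|J|}R\ \oplus\ \bigoplus_{K\in\Delta}\eta_K\varepsilon^{N-|K|}F_{s-N+|K|}R .
\]
On the other hand, by (\ref{gysin}), $B$ is the free $\tilde R$-module on the elements $\hat X_J$ and $\eta_K\varepsilon$. Consider the ring homomorphism $B\to H^*(\M_2(\ell))\otimes R'$ which sends $u$ to 1, keeps $\varepsilon$ and the $q_i$, and sends $x\in H^j(\M_2(\ell))$ to $x\varepsilon^j$. It preserves degrees and maps $B_s$ isomorphically onto the displayed space. This proves the proposition.
\end{proof}

Define the \emph{defect} of an element of weight $s$ and degree $i$ to be $ms-i$. Defects add under multiplication. The variables $u,w_i,q_i$ have defects $m$, $m-i$, $2m-4i$. The elements $a,X_i,\hat X_J$ have defect 0, and $\eta_K\varepsilon$ has defect 1. For $m\geq3$ both $m$ and $2m-4$ are smaller than $\gamma=(m-1)(m+2)/2$. Hence
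\begin{equation}\label{gens}
L\text{ is generated as an algebra by elements of defect less than }\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The ring $L$ is the part of $\I(\ell;\F)$ of non-negative defect. Let $T$ be the part of negative defect. By (\ref{gap}), all defects in $T$ are at most $-\gamma$. The pairing of Corollary \ref{duality} matches elements whose defects add up to $m\nu-D=-\gamma$. So it identifies $T_s^i$ with the dual of $L_{\nu-s}^{D-i}$. With Proposition \ref{lowring} this gives the additive statement.

By (\ref{gens}), the product of a generator of $L$ with an element of $T$ has negative defect. So $LT\subset T$, and associativity shows that $T$ is the dual $L$-module of $L$.

Finally let $x,y\in T$ be homogeneous, of total weight at most $\nu$. Then $xy\in T$. Let $b\in L$ be homogeneous, such that $bxy$ has weight $\nu$. As $bx\in T$, the product $(bx)y$ is zero or has defect at most $-2\gamma$. The latter would mean that its degree exceeds $D$. So $xy$ pairs trivially with $L$, and $xy=0$.
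\end{proof}

\section{Torsion and rational homotopy type}

\begin{proof}[Proof of Theorem \ref{homology}(1) and (2)]
The list of defects above shows that $\beta_s(t)=\sum_i\dim B_s^i\,t^{ms-i}$. So (1) is the additive part of Theorem \ref{main}, written in the homological degree $D-i$.

By Corollary \ref{band}, the groups $\I_s^*$ satisfy the universal coefficient theorem. Their dimensions over $\Q$ and over $\Z/p$ agree for odd $p$, so there is no odd torsion. To see that all 2-torsion has order 2, we show that the cohomology of $\I(\ell;\Z/2)$ with respect to the Bockstein has the same dimension in each weight as $\I(\ell;\Q)$.

The products and $\phi$ are defined over $\Z$. So the Bockstein is a derivation and commutes with $\phi$. By (\ref{gap}) it preserves $L$ and $T$, and $\I_\nu^{D-1}=0$. Hence its restriction to $T$ is the transpose of its restriction to $L$, and it suffices to consider $L$. There it vanishes on $u$, on the integral classes $a$ and $X_i$, and on $w_i$ for odd $i$. It sends $w_{2i}$ to $w_{2i+1}$ for $2i<m$.

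The cohomology of $\F[w_{2i},w_{2i+1}]$ is $\F[w_{2i}^2]$. So for even $m$ the cohomology of $B=A[u,w_2,\ldots,w_{m-1}]$ is
\[
A[u,w_2^2,w_4^2,\ldots,w_{m-2}^2].
\]
For odd $m$, the variable $w_{m-1}$ is sent to $a$, and the cohomology is
\[
\big(A/aA\oplus w_{m-1}\ann(a)\big)[u,w_2^2,w_4^2,\ldots,w_{m-1}^2].
\]
By (\ref{face}), the space in the first bracket has a basis in the weights $|J|$ and $N-|J|$, $J\in\Delta$. Since $w_{2i}^2$ has the same weight as $q_i$, we obtain the dimensions of the rational $B$ in both cases.
\end{proof}

\begin{example}
For $d=5$ and $\F=\Q$ we recover the formula of \cite[Thm.~1.2]{S1}. For equilateral heptagons in $\R^4$ we find
\[
\beta_2=15+t^2+6t^3+t^6\ \text{ over }\Q,\qquad\beta_2=22+7t+t^2+7t^3+t^4+t^6\ \text{ over }\Z/2 .
\]
The non-zero reduced homology groups are therefore $H_5=\Z^{15}\oplus(\Z/2)^7$, $H_7=\Z$, $H_8=\Z^6\oplus\Z/2$ and $H_{11}=\Z$.
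\end{example}

\begin{example}
Let $d$ be even and $\ell=(1,\ldots,1,n-2)$, so that $\Delta=\{\emptyset\}$. For $1\leq s\leq\nu$ the group $\I_s^{ms}$ vanishes over $\Q$ and is spanned by $a^s\neq0$ over $\Z/2$. As $\I_s^{ms+1}=0$, the integral ring $\bigoplus_s\I_s^{ms}$ is $\Z[X]/\langle2X,X^{n-d}\rangle$. In \cite{S2} this is proved for $d=4$ and predicted for all even $d$.
\end{example}

To determine the rational homotopy type, we extend the argument for $T^2=0$ to higher products.

\begin{proposition}\label{formal}
Over every field, the cochain algebra of $\M_d(\ell)$ is formal as an associative differential graded algebra.
\end{proposition}

\begin{proof}
The cosimplicial Godement resolution, with the Alexander--Whitney product, turns a sheaf of differential graded algebras into a flabby one. Start with the constant sheaf $\F[u]/\langle u^{\nu+1}\rangle$ on $\Sigma_1$, graded by weight. For each $c$ in turn, resolve, apply $j_{c*}$, and apply $\tau_{\leq cs}$ in weight $s$. The last step gives a subalgebra, since $cs+cs'=c(s+s')$. Resolve once more and take global sections. We obtain a differential graded algebra, also graded by weight, whose cohomology ring is $\I(\ell;\F)$. By normality $\F\to\PP_0$ is a quasi-isomorphism, so the weight 0 part is quasi-isomorphic to the cochain algebra of $\M_d(\ell)$.

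By Kadeishvili's theorem \cite{Ka}, $\I(\ell;\F)$ carries a minimal $A_\infty$-structure $(\mu_k)_{k\geq2}$ equivalent to this algebra. We choose it strictly unital and weight preserving. The operation $\mu_k$ has degree $2-k$, so it raises the total defect by $k-2$.

We claim that $\mu_k$ vanishes on $T^{\otimes k}$. For $k=2$ this is known. Let $k\geq3$ and assume the claim for smaller $k$. Take homogeneous $x_1,\ldots,x_k\in T$, and let $b$ be one of the generators in (\ref{gens}). For $j\geq2$, the defect of $\mu_j(b,x_1,\ldots,x_{j-1})$ is less than $\gamma-(j-1)\gamma+j-2\leq0$, so this element lies in $T$. By induction, only two terms remain in the $A_\infty$-relation for $(b,x_1,\ldots,x_k)$:
\[
b\,\mu_k(x_1,\ldots,x_k)=\pm\mu_k(bx_1,x_2,\ldots,x_k).
\]
Iterating, this holds for every monomial $b$ in the generators.

The values of $\mu_k$ on $T^{\otimes k}$ have defect at most $-k\gamma+k-2<-\gamma$. So they lie in $T$, and those of weight $\nu$ vanish, because their degree exceeds $D$. The identity now shows that $\mu_k(x_1,\ldots,x_k)$ pairs trivially with $L$. This proves the claim.

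The weight 0 part of $\I(\ell;\F)$ is $\F\oplus T_0$, so all $\mu_k$ with $k\geq3$ vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}(3)]
Over a field the reduced cohomology is $T_0$, which has square zero. An integral product of classes of positive degree is therefore both torsion and divisible by 2. By (2) it is zero.

A commutative differential graded algebra over $\Q$ which is formal as an associative algebra is formal as a commutative one \cite{Sa}. So $\M_d(\ell)$ is a formal space by Proposition \ref{formal}. It is simply connected by \cite[Thm.~1.1]{S1}. Its rational cohomology ring is that of a wedge of spheres, hence so is its rational homotopy type.
\end{proof}

\section{Recovering the chamber}

The truncation at weight $\nu$ removes the large sets of $\Delta$ from $A/aA$. By (\ref{face}) they reappear in $\ann(a)$, in small weights. For $n\geq2d$ every set is visible in at least one of these two places.

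\begin{proof}[Proof of Theorem \ref{walker}(1)]
We may assume that $\ell$ and $\ell'$ are ordered. The ring is zero exactly when $\Delta$ is empty, so we may also assume that both spaces are non-empty. Let $\F=\Z/2$. By Theorem \ref{main}, the subring of defect 0 is $A/A_{>\nu}$. We have $\nu\geq m\geq3$.

As in \cite{FHS1}, the class $a$ is characterized by $x^2=ax$ for all $x\in A_1$. Indeed, the difference of two such classes annihilates $A_1$, so it is zero by Poincar\'e duality. Hence the given isomorphism preserves $a$.

Let $\{1\},\ldots,\{k\}$ be the one-element sets in $\Delta$. Then $k=\dim(A/aA)_1$ is the same for $\ell$ and $\ell'$. We have $A/aA=\Lambda/I$, where $\Lambda$ is the exterior algebra on $X_1,\ldots,X_k$ and $I$ is spanned by the $X_J$ with $J\notin\Delta$. The truncated ring determines $\Lambda/I$ in weights at most $\nu$, and the $\Lambda$-module $\ann(a)$ in weights at most $\nu-1$. By (\ref{face}), the dual of the latter is the module
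\[
M=(\Lambda/I)_{\geq m}.
\]
Let primes now refer to $\ell'$. The group $\mathrm{GL}_k(\F)$ acts on $\Lambda$. Say that $g\in\mathrm{GL}_k(\F)$ \emph{carries $\ell$ to $\ell'$} if $g(I_j)=I_j'$ for $j\leq\nu$, and there is a graded $g$-semilinear isomorphism $M\to M'$. We have shown that such a $g$ exists.

The elements carrying $\ell$ to itself form a subgroup $P$, and $P'=gPg^{-1}$. Let $U$ be the unitriangular group generated by the substitutions $X_i\mapsto X_i+X_j$ with $i<j$. Since the length vectors are ordered, $U$ preserves $I$ and $I'$. Hence $U$ and $g^{-1}Ug$ both lie in $P$. Now $U$ is a Sylow 2-subgroup of $\mathrm{GL}_k(\F)$ and is its own normalizer. By Sylow's theorem $g^{-1}Ug=pUp^{-1}$ for some $p\in P$. So $gp\in U$ and $g\in P$. It follows that the identity carries $\ell$ to $\ell'$.

In particular $\Delta$ and $\Delta'$ contain the same sets with at most $\nu$ elements, and $M\cong M'$ as graded $\Lambda$-modules. Let $J\subset\{1,\ldots,k\}$ have $j>m$ elements. The space $X_iM_{j-1}$ is spanned by the $X_S$ with $i\in S\in\Delta$ and $|S|=j$. Therefore
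\[
J\in\Delta\quad\Longleftrightarrow\quad\bigcap_{i\in J}X_iM_{j-1}\neq0 .
\]
So $\Delta$ and $\Delta'$ also contain the same sets with more than $m$ elements. As $\nu\geq m$, we get $\Delta=\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walker}(2)]
Here $1\leq\nu\leq m-2$. Choose positive numbers $\ell_1<\cdots<\ell_{n-3}$ with distinct subset sums and total sum less than 1, and let $\ell_{n-2}=\ell_{n-1}=1$. Pick $J\subset\{1,\ldots,n-3\}$ with $|J|=m-1$. Then $-f(z_J)>1$. Let $\ell$ and $\ell'$ have these first $n-1$ entries, and a last entry slightly below and slightly above $-f(z_J)$, respectively. Both vectors are generic and ordered, and $\Delta(\ell)=\Delta(\ell')\sqcup\{J\}$. Their planar linkage spaces have different total Betti numbers, so their chambers are not related by a permutation.

The two chain spaces bound the cobordism $f^{-1}[-\ell_n',-\ell_n]\subset V\cup\C$, whose only critical point is $z_J$. Starting from either end, it is obtained by attaching one handle. The core of this handle is the unit disc of $\rho^j$, with $j=m-1$ or $j=N-(m-1)=\nu+1$. In both cases $\nu<j<m$, so that $s<j<s+m$ for all $0\leq s\leq\nu$. By (\ref{handles}) and Proposition \ref{local}(1), restriction from the cobordism to either end is an isomorphism on every $H_s^*$. Hence the total intersection rings are isomorphic.

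Since $1\leq j<m$, Gram matrices identify the orbit space of the unit sphere in $\rho^j$ with the convex set of positive semidefinite $j\times j$ matrices of trace 1. Up to homotopy, the orbit space of the cobordism is thus obtained from either $\M_d(\ell)$ or $\M_d(\ell')$ by attaching the cone on a contractible space. So it is homotopy equivalent to both.
\end{proof}

\end{document}
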